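\documentclass[pra,aps,amssymb,amsmath,onecolumn]{revtex4}

\usepackage{times}
\usepackage{bbm}

\newcommand{\id}{\mathbbm{1}}
\newcommand{\cc}{\mathbbm{C}}
\newcommand{\tr}{\text{tr}}
\newcommand{\Er}{E_{\rm rev}}
\newcommand{\proofend}{\hfill\rule[0pt]{.2cm}{.2cm}\medskip}

\begin{document}
\title{Strong additivity singles out the reverse relative entropy of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relative entropy of entanglement with reversed entries is strongly additive and does not increase under non-entangling channels. We prove that these two properties characterize it. Every real function on full-rank bipartite states that has both properties is a constant multiple of this quantity. No continuity, convexity or normalization is assumed. As a consequence, the divergence of the measure on pure entangled states cannot be avoided: a strongly additive monotone under non-entangling channels is either identically zero or infinite on all such states. It also follows that the reverse R\'enyi measures of every order other than one fail to be additive. Finally, the variant with fixed reductions, for which strong additivity was first established, turns out not to be monotone under local operations and classical communication.
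\end{abstract}
\maketitle

\section{Introduction}

A measure of entanglement should not grow under operations that cannot create entanglement. If it is to count a resource, it should also be strongly additive,
\begin{equation}
E(\rho\otimes\tau)=E(\rho)+E(\tau).
\end{equation}
For pure states, requirements of this kind together with normalization and asymptotic continuity determine the entropy of entanglement \cite{DHR}. For mixed states and local operations with classical communication (LOCC), they leave several possibilities. Eisert, Audenaert and Plenio \cite{EAP} asked whether strong additivity is compatible with monotonicity and convexity at all. They proved strong additivity for a relative entropy of entanglement with reversed entries, a type of quantity going back to Ref.\ \cite{Vedral}. They noted that it is infinite on pure entangled states, and proposed to look for additive measures without this defect. For LOCC such measures are now known, among them the squashed entanglement \cite{CW} and the conditional entanglement of mutual information \cite{YHW}.

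The reversed quantity has a further property. In the form
\begin{equation}\label{def}
\Er(\rho):=\min_{\sigma\ \text{separable}}S(\sigma\|\rho)
\end{equation}
it is monotone under all non-entangling channels, the free operations of the axiomatic approach to entanglement theory \cite{BP}. Lami, Berta and Regula \cite{LBR} have shown that $\Er$ is the error exponent of entanglement distillation under these channels. The other monotones for this class have been examined family by family. The ordinary relative entropy of entanglement is not additive \cite{VW}, and neither is the logarithmic global robustness \cite{ZCH}. Rubboli and Tomamichel \cite{RT} extended this to every measure obtained by minimizing a quantum relative entropy over its second argument. To our knowledge, it was not known whether $\Er$ is the only additive monotone for this class, or whether its divergence is necessary.

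In this paper we settle both questions. We show that every strongly additive monotone under non-entangling channels has the form
\begin{equation}
E=c\,\Er
\end{equation}
on full-rank states, with a single constant $c\geq0$ for all dimensions. The existence statement of Refs.\ \cite{EAP,LBR} thereby becomes a classification. The analogous statement for functions of two states is false: monotonicity and additivity admit all R\'enyi divergences already for probability distributions \cite{MPST}. Characterizations of the relative entropy therefore use further axioms, such as asymptotic semicontinuity \cite{Matsumoto} or continuity and superadditivity \cite{WGE}. Here no further axiom is needed.

The reason is that non-entangling channels are not closed under tensor products. An additive monotone must respect such channels both when they act on one factor of a product and when they act on the whole product. Alternating between the two gives many constraints. We exploit them with antisymmetric subspaces, and with vectors that are maximally entangled between two copies of a system but not between the two parties. Both devices are familiar from counterexamples to additivity \cite{VW,ZCH,HW}.

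\section{Notation and definitions}

All systems are finite-dimensional and shared by two parties $A$ and $B$. In a tensor product of systems, each party holds its share of every factor. Logarithms are to base two, and $S(\sigma\|\rho)=\tr[\sigma\log\sigma-\sigma\log\rho]$. We use the same letter for a unit vector and its projector.

An operator is called separable if it is a non-negative multiple of a separable state. A channel is non-entangling if it maps separable states to separable states. We write $\rho\to\tau$ if some non-entangling channel maps $\rho$ to $\tau$. A test is an operator $T$ with $0\leq T\leq\id$, and $h(T)$ is the maximum of $\tr[T\sigma]$ over separable states $\sigma$. The maximally entangled state on $\cc^K\otimes\cc^K$ is denoted by $\Phi_K$, and
\begin{equation}
\Phi_{K,\varepsilon}:=(1-\varepsilon)\Phi_K+\varepsilon\,\frac{\id-\Phi_K}{K^2-1}.
\end{equation}
One has $h(\Phi_K)=1/K$, and $\Phi_{K,\varepsilon}$ is separable if and only if $\varepsilon\geq1-1/K$ \cite{HH}.

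We consider real-valued functions $E$, defined on the full-rank states of all bipartite systems, with the following properties.
\begin{itemize}
\item[(i)] {\it Monotonicity}\/: if $\rho\to\tau$, then $E(\tau)\leq E(\rho)$.
\item[(ii)] {\it Strong additivity}\/: $E(\rho\otimes\tau)=E(\rho)+E(\tau)$.
\end{itemize}
Such a function will be called an additive monotone. States that are not of full rank are treated in Section VII. We rely on three published results.
\begin{itemize}
\item[(A)] If $X$ is Hermitian with Hilbert--Schmidt norm $\|X\|_2\leq1$, then $\id+X$ is separable \cite{GB}.
\item[(B)] Almost every subspace of $\cc^{d_A}\otimes\cc^{d_B}$ of a given dimension at most $(d_A-1)(d_B-1)$ contains no product vector \cite{WS}.
\item[(C)] Let $\rho$ be an entangled full-rank state and $q,\delta\in(0,1)$. For all large $n$ there is a test $T$ on $n$ copies with $h(T)\leq q$ and $\tr[\rho^{\otimes n}(\id-T)]\leq2^{-(1-\delta)n\Er(\rho)}$. This is the direct part of the generalized quantum Sanov theorem \cite{LBR}.
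\end{itemize}

\section{Properties of $\Er$}

We begin with the known existence statement. The additivity argument is that of Ref.\ \cite{EAP}.\\

\noindent{\bf Proposition 1.} {\it $\Er$ is an additive monotone.}\\

{\it Proof.} Property (i) follows from the data-processing inequality. For a state $\sigma$ on two systems with reductions $\sigma_1$ and $\sigma_2$,
\begin{equation}
S(\sigma\|\rho\otimes\tau)=S(\sigma_1\|\rho)+S(\sigma_2\|\tau)+S(\sigma\|\sigma_1\otimes\sigma_2).
\end{equation}
The last term is non-negative and vanishes for products. Reductions and products of separable states are separable, which gives (ii).\proofend

The quantity $E_A$ of Ref.\ \cite{EAP} differs from $\Er$ in that $\sigma$ must have the same reductions to $A$ and $B$ as $\rho$. This constraint has to be dropped. The monotonicity proof in that reference assumes that the constraint survives a measurement by $A$, but the conditional states of $B$ need not agree. The next example shows that the conclusion fails as well.\\

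\noindent{\bf Example 2.} Let $\rho=(\Phi_2+|01\rangle\langle01|)/2$. The only product vector in its support is $|01\rangle$, which has the wrong reductions. Hence $E_A(\rho)=\infty$. Let $\Lambda$ be the channel in which each party applies a uniformly random Pauli operator, and only the other party keeps a record of the choice. Every output of $\Lambda$ has maximally mixed reductions, so
\begin{equation}
E_A(\Lambda(\rho))\leq S\big(\Lambda(|01\rangle\langle01|)\,\big\|\,\Lambda(\rho)\big)\leq1.
\end{equation}
The parties can recover $\rho$ from $\Lambda(\rho)$ by exchanging their records. Thus $E_A$ can increase under LOCC.\\

Our main result is the converse of Proposition 1.\\

\noindent{\bf Proposition 3.} {\it For every additive monotone $E$ there is a constant $c\geq0$ such that $E(\rho)=c\,\Er(\rho)$ for all full-rank states $\rho$ of all bipartite systems.}\\

The proof is prepared in the next two sections and completed in Section VI.

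\section{Properties of additive monotones}

From now on $E$ is a fixed additive monotone. Every state can be converted into every separable state. For a full-rank separable $\sigma$ this gives $E(\sigma)=E(\sigma\otimes\sigma)=2E(\sigma)$. So $E$ vanishes on such states and is non-negative everywhere. Define
\begin{equation}
c:=\inf\left\{E(\rho)/\Er(\rho):\ \rho\text{ entangled and of full rank}\right\}.
\end{equation}
Then $0\leq c<\infty$ and $E\geq c\,\Er$. Our task is to prove the opposite inequality. We first recall a standard measure-and-prepare construction \cite{BP}.\\

\noindent{\bf Lemma 4.} {\it Let $T$ be a test with $h(T)\leq q$ and $\tr[\rho(\id-T)]\leq\varepsilon<1$. Let $\tau_0,\tau_1$ be states such that $\tau_0$ and $q\tau_1+(1-q)\tau_0$ are separable. Then $\rho\to(1-\varepsilon)\tau_1+\varepsilon\tau_0$. In particular, $\rho\to\Phi_{K,\varepsilon}$ if $h(T)\leq1/K$.}\\

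{\it Proof.} After scaling $T$ down we may assume that $\tr[\rho T]=1-\varepsilon$. Measure $\{T,\id-T\}$ and prepare $\tau_1$ or $\tau_0$, respectively. A separable input yields a mixture of $\tau_0$ and $q\tau_1+(1-q)\tau_0$.\proofend

The following system will be used throughout. For an integer $K\geq2$ put $d=K^2$, and let $M=\wedge^K\cc^d$ and $M'=\wedge^{K-1}\cc^d$ be the spaces of antisymmetric tensors. Party $A$ holds $M'$ and party $B$ holds $\cc^d$. Let $J:M\to M'\otimes\cc^d$ be the inclusion, which is a real isometry in the standard bases, and let $P=JJ^\dagger$. Define
\begin{equation}\label{p}
\pi:=\frac{P}{\tr P},\qquad \pi':=\frac{\id-P}{\tr[\id-P]},\qquad
p:=\frac{\dim M}{d\,\dim M'}=\frac{K^2-K+1}{K^3}\geq\frac1{K+1}.
\end{equation}
The group $U(d)$ acts on this system by local unitaries. By Pieri's rule, the ranges of $P$ and $\id-P$ are inequivalent irreducible representations. Twirling means averaging over this action, and for two copies it means averaging over $U(d)\times U(d)$. It preserves separability.\\

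\noindent{\bf Lemma 5.} {\it One has $h(P)=1/K$. The following states are separable:}
\begin{equation}\label{three}
\pi',\qquad p\pi+(1-p)\pi',\qquad p\,\pi\otimes\pi+(1-p)\,\pi'\otimes\pi'.
\end{equation}

{\it Proof.} On $M'\otimes\cc^d$ we have $P=(\id-\sum_{i<K}F_{iK})/K$, where $F_{iK}$ swaps the factors $i$ and $K$. Each $F_{iK}$ has non-negative expectation in a product vector, so $h(P)\leq1/K$. Let $a$ be the unit vector along $e_1\wedge\dots\wedge e_{K-1}$. The expectation of $P$ is $1/K$ in $a\otimes e_K$, and it is zero in $a\otimes e_1$. Twirling the latter vector gives $\pi'$. The second state in Eq.\ (\ref{three}) is maximally mixed.

For the third state, let $\Psi$ be the maximally entangled vector between two copies of $M'\otimes\cc^d$ in the standard bases. It is a product vector with respect to $A$ and $B$. Since $P$ is real, $(P\otimes\id)\Psi=(\id\otimes P)\Psi$, and this vector has squared norm $p$. Hence twirling $\Psi$ gives the third state.\proofend

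The first consequence is that the value of $E$ on an isotropic state is bounded in terms of the noise alone, however large the dimension.\\

\noindent{\bf Proposition 6.} {\it For all $K\geq2$ and $t>0$, the number $e(K,t):=E(\Phi_{K,2^{-t}})$ satisfies $e(K,t)\leq ct$.}\\

{\it Proof.} Let $\varepsilon=2^{-t}$ and $\omega=(1-\varepsilon)\pi+\varepsilon\pi'$. Write $\omega\otimes\omega=(1-\varepsilon^2)\tau_1+\varepsilon^2\pi'\otimes\pi'$, where $\tau_1$ is a mixture of $\pi\otimes\pi$, $\pi\otimes\pi'$ and $\pi'\otimes\pi$. By Lemma 5, the state $q\tau_1+(1-q)\pi'\otimes\pi'$ is separable for $q=p$ and for $q=0$. It is therefore separable for $q=1/(K+1)$. Lemma 4, applied with the tests $\Phi_{K+1}$ and $P$, gives
\begin{equation}\label{pump}
\Phi_{K+1,\varepsilon^2}\to\omega\otimes\omega,\qquad\omega\to\Phi_{K,\varepsilon}.
\end{equation}
Thus $2e(K,t)\leq e(K+1,2t)$. By iteration, for every $k$,
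\begin{equation}\label{iter}
e(K,t)\leq2^{-k}e(K+k,2^kt).
\end{equation}

Now fix $\delta\in(0,1/2)$, an integer $K_0\geq2^{2/\delta}$, and an entangled full-rank state $\rho$ with $E(\rho)\leq(c+\delta)\Er(\rho)$. By (C) and Lemma 4, we can choose $n$ such that $t_0:=(1-\delta)n\Er(\rho)\geq1/\delta$ and $\rho^{\otimes n}\to\Phi_{K_0,2^{-t_0}}$. Then
\begin{equation}
e(K_0,t_0)\leq\frac{c+\delta}{1-\delta}\,t_0.
\end{equation}
On $m$ copies of $\Phi_{K_0,2^{-t_0}}$, let $T$ be the test which accepts if at least $\delta m$ copies pass the test $\Phi_{K_0}$. A separable state passes on $j$ specified copies with probability at most $K_0^{-j}$. A union bound gives $h(T)\leq2^mK_0^{-\delta m}\leq2^{-m}$. Similarly, the $m$ copies are rejected with probability at most $2^m2^{-(1-\delta)mt_0}\leq2^{-(1-2\delta)mt_0}$.

Take $m=\lceil2^kt/((1-2\delta)t_0)\rceil$. For large $k$ we have $K+k\leq2^m$, and Lemma 4 yields $e(K+k,2^kt)\leq m\,e(K_0,t_0)$. Inserting this in Eq.\ (\ref{iter}) and letting $k\to\infty$ gives
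\begin{equation}
e(K,t)\leq\frac{(c+\delta)\,t}{(1-\delta)(1-2\delta)}.
\end{equation}
The claim follows as $\delta\to0$.\proofend

It is convenient to extend $E$ to all positive definite operators by
\begin{equation}
G(X):=E(X/\tr X)-c\log\tr X.
\end{equation}
Then $G(X\otimes Y)=G(X)+G(Y)$, and $G(sX)=G(X)-c\log s$ for $s>0$. The bound $E\geq c\,\Er$ reads
\begin{equation}\label{lower}
G(X)\geq c\min_{\sigma\ \text{separable}}\tr[\sigma\log\sigma-\sigma\log X].
\end{equation}
Proposition 6 allows us to replace exact conversions by operator inequalities.\\

\noindent{\bf Proposition 7.} {\it Let $X,Y$ be positive definite, and let $\Lambda$ be a non-entangling channel with $\Lambda(X)\leq Y$. Then $G(Y)\leq G(X)$. In particular, $G(Y)\leq0$ if $Y$ dominates a separable state.}\\

{\it Proof.} Put $\rho=X/\tr X$, $\tau=Y/\tr Y$ and $\mu=\tr X/\tr Y\leq1$. For $0<\nu<\mu$ the operator $\tau-\nu\Lambda(\rho)$ is positive definite. Let $\ell$ be the output dimension, and let $\Lambda_u=(1-u)\Lambda+u\,\tr[\,\cdot\,]\,\id/\ell$. For small $u>0$ there is a state $\tau_1$ with
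\begin{equation}
\tau=\nu\Lambda_u(\rho)+(1-\nu)\tau_1.
\end{equation}
Add a second input system $\cc^K\otimes\cc^K$ and measure $\{\Phi_K,\id-\Phi_K\}$ on it. On the first outcome prepare $\tau_1$, and on the second apply $\Lambda_u$ to the first system. This channel maps $\rho\otimes\Phi_{K,\nu}$ to $\tau$.

For a separable input with reduction $\sigma$ on the first system, the first outcome has probability at most $1/K$. The output is therefore
\begin{equation}
(1-u)\Lambda(\sigma)+u\id/\ell+\Delta,\qquad\|\Delta\|_1\leq2/K.
\end{equation}
By (A) it is separable if $K\geq2\ell/u$. Proposition 6 now gives $E(\tau)\leq E(\rho)-c\log\nu$, and $\nu\to\mu$ proves the first claim. For the second, take a constant channel and a maximally mixed $X$.\proofend

\section{Approximately non-entangling channels}

The next statement concerns channels that become non-entangling when a small amount of separable noise is added. It says that this noise can be made exponentially rare on the given input, at a price which is an arbitrarily small fraction of the exponent. The proof uses a pair of complementary subspaces without product vectors, as in the superactivation of zero-error capacities \cite{Duan,CCH}.\\

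\noindent{\bf Proposition 8.} {\it For every $\eta>0$ there are constants $\gamma\in(0,1)$ and $C$ with the following property. Let $\Lambda$ be a channel and $\tau_0$ a separable state such that $\Lambda(\sigma)+\gamma\tau_0$ is separable for all separable states $\sigma$. If $X,Y$ are positive definite, $\lambda>0$, and
\begin{equation}
\Lambda(X)+2^{-\lambda}\,\tr[X]\,\tau_0\leq Y,
\end{equation}
then $G(Y)\leq G(X)+c\eta\lambda+C$. The constants do not depend on the systems on which $\Lambda$ acts.}\\

{\it Proof.} Take the system of Lemma 5 with $K\geq\max\{3,2/\eta\}$. Let $d_A\geq d_B$ be its local dimensions and $\ell=d_Ad_B$. The rank of $P$ is $p\ell\geq2d_A\geq d_A+d_B$. By (B) there is a projector $Q$ of the same rank, within operator norm $1/K$ of $P$, whose kernel contains no product vector. Thus
\begin{equation}
h(Q)\leq\eta,\qquad q:=h(\id-Q)<1.
\end{equation}
For $\varepsilon=2^{-\lambda}/\ell$ consider
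\begin{equation}
X_1=\id-Q+\varepsilon Q,\qquad X_2=Q^T+\varepsilon(\id-Q^T),
\end{equation}
where the transpose is taken on the whole system. The product vector $\Psi$ from the proof of Lemma 5 is annihilated by $Q\otimes(\id-Q^T)$. Hence
\begin{equation}
X_1\otimes X_2\geq\varepsilon\big(\id-Q\otimes(\id-Q^T)\big)\geq\varepsilon\Psi,
\end{equation}
and Proposition 7 gives $G(X_1)+G(X_2)\leq c\log(1/\varepsilon)$. Since $h(Q^T)=h(Q)$, Eq.\ (\ref{lower}) gives $G(X_2)\geq c(1-\eta)\log(1/\varepsilon)-c\log\ell$. Using $\tr X_1\leq\ell$, we obtain
\begin{equation}\label{cheap}
E(X_1/\tr X_1)\leq c\eta\lambda+C,\qquad C:=(2+\eta)\,c\log\ell.
\end{equation}

By (A), there is an entangled pure two-qubit state $\psi$, close to a product state, for which $q\psi+(1-q)\id/4$ is separable. The state $X_1/\tr X_1$ fails the test $\id-Q$ with probability at most $\varepsilon\ell=2^{-\lambda}$. By Lemma 4 it can be converted into
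\begin{equation}
Z=(1-2^{-\lambda})\psi+2^{-\lambda}\id/4.
\end{equation}
Hence $E(Z)\leq c\eta\lambda+C$. Put $\gamma=(1-h(\psi))/2>0$ and $T_\pm=(\id\pm\psi)/2$. Both $T_+$ and $T_-$ are separable by (A). The outcome $T_-$ has probability at least $\gamma$ on separable states, and at most $2^{-\lambda}$ on $Z$.

Now append two qubits to the input of $\Lambda$ and measure $\{T_+,T_-\}$ on them. Apply $\Lambda$ on the first outcome and prepare $\tau_0$ on the second. Since $T_+$ is separable, a separable input produces $s\Lambda(\sigma)+(1-s)\tau_0$ with a separable state $\sigma$ and $1-s\geq\gamma\geq s\gamma$. The channel is therefore non-entangling. It maps $X\otimes Z$ to an operator bounded by $Y$, and Proposition 7 gives $G(Y)\leq G(X)+E(Z)$.\proofend

To apply this result we embed an arbitrary quantum system into a bipartite one, in such a way that all separable states decode to nearly the same pure state. Let $L$ be a Hilbert space of dimension $D\geq2$ with a distinguished unit vector $\phi$. For $K\geq2$, let ${\cal B}_K(\phi)$ be the set of states $\omega$ on $L$ with $\langle\phi|\omega|\phi\rangle\geq1-1/K$. With $M$, $M'$ and $J$ as above, set
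\begin{equation}
{\cal H}_A=M\oplus(\phi^\perp\otimes M'),\qquad{\cal H}_B=\cc v\oplus\cc^d,
\end{equation}
where $v$ is a unit vector and $\phi^\perp\subset L$ is the orthogonal complement of $\phi$. Define an isometry $V:L\otimes M\to{\cal H}_A\otimes{\cal H}_B$ by
\begin{equation}
V(\phi\otimes x)=x\otimes v,\qquad V(w\otimes x)=w\otimes Jx\quad(w\in\phi^\perp).
\end{equation}
The encoding and decoding channels are
\begin{equation}
{\cal E}(X)=V\Big(X\otimes\frac{\id}{\dim M}\Big)V^\dagger,\qquad
{\cal N}(Y)=\tr_M[V^\dagger YV]+\tr[(\id-VV^\dagger)Y]\,\phi.
\end{equation}
Then ${\cal N}\circ{\cal E}$ is the identity. The weight of ${\cal N}(\sigma)$ outside $\phi$ is the expectation of $\id_{\phi^\perp}\otimes P$ in $\sigma$. Hence, by Lemma 5,
\begin{equation}\label{thin}
{\cal N}(\sigma)\in{\cal B}_K(\phi)\quad\text{for all separable states }\sigma.
\end{equation}

Let $U(d)$ act trivially on $\phi^\perp$ and $v$. All operators ${\cal E}(X)$ are then invariant. By Pieri's rule, ${\cal H}_A\otimes{\cal H}_B$ is an orthogonal sum of $1+2+(D-1)+2(D-1)=3D$ irreducible subspaces. Let $\Xi$ be the sum of the maximally mixed states on these subspaces. It is positive definite and has trace $3D$. By Schur's lemma, a twirled state of two copies is a direct sum of positive operators of trace at most one on the multiplicity spaces, each tensored with a maximally mixed state. Every such state is therefore bounded by $\Xi\otimes\Xi$.

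The following lemma is the central estimate. Treating two encodings separately would require a precision $K'$ of order $K^2$. A smaller power suffices.\\

\noindent{\bf Lemma 9.} {\it Let $\gamma\in(0,1)$ and $K'\geq(24D^4/\gamma)^2K^{3/2}$. There is a separable state $\tau_0\leq\Xi\otimes\Xi$ such that $({\cal E}\otimes{\cal E})(\omega)+\gamma\tau_0$ is separable for all $\omega\in{\cal B}_{K'}(\phi\otimes\phi)$.}\\

{\it Proof.} We use a cross norm \cite{Rudolph}. Let $\|W\|_\times$ be the least $r$ such that $W$ is $r$ times an average of operators $|x\rangle\langle x'|$ with unit product vectors $x,x'$. This norm is submultiplicative under tensor products and does not increase under twirling. It equals one on separable states.

Regard $\Gamma:=J/\dim M$ as an operator from $M\otimes\cc v$ to $M'\otimes\cc^d$. We claim that
\begin{equation}\label{cross}
\|\Gamma\|_\times\leq\sqrt K,\qquad\|\Gamma\otimes\Gamma\|_\times\leq2\sqrt K,\qquad\|\pi\|_\times\leq4K,\qquad\|\pi\otimes\pi\|_\times\leq4K.
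\end{equation}
By Eq.\ (\ref{three}), both $\pi$ and $\pi\otimes\pi$ have norm at most $2/p\leq4K$. For the first bound, take a unit product vector $x$ with $\|J^\dagger x\|^2=1/K$, and let $x'=\sqrt KJ^\dagger x$. By Schur's lemma the twirl of $|x\rangle\langle x'|$ is a multiple of $J$. Taking the trace against $J^\dagger$ shows that it equals $\Gamma/\sqrt K$. For the second bound, let $\Psi_M$ be the maximally entangled vector in $M\otimes M$, which is held entirely by $A$. We have $(J^\dagger\otimes J^\dagger)\Psi=\sqrt p\,\Psi_M$. The same argument shows that the twirl of $|\Psi\rangle\langle\Psi_M|$ is $\sqrt p\,\Gamma\otimes\Gamma$. This proves Eq.\ (\ref{cross}).

Choose an orthonormal basis of $L$ containing $\phi$. For other basis vectors $w,w'$, the operator ${\cal E}(\phi)$ is a separable state, while
\begin{equation}
{\cal E}(|w\rangle\langle\phi|)=|w\rangle\otimes\Gamma,\qquad{\cal E}(|w\rangle\langle w'|)=|w\rangle\langle w'|\otimes\pi.
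\end{equation}
The vectors $w,w'$ belong to party $A$ and do not affect the norm. Label the product basis of $L\otimes L$ by $i,j$, with the label $0$ for $\phi\otimes\phi$, and put $W_{ij}=({\cal E}\otimes{\cal E})(|i\rangle\langle j|)$. For $i\neq0$ the non-local part of $W_{i0}$ is $\Gamma$ or $\Gamma\otimes\Gamma$. For $i,j\neq0$ the non-local part of $W_{ij}$ is, up to adjoints and the order of the copies, one of $\pi$, $\Gamma\otimes\Gamma^\dagger$, $\pi\otimes\Gamma$ and $\pi\otimes\pi$. Consequently
\begin{equation}\label{Wij}
\|W_{i0}\|_\times\leq2\sqrt K,\qquad\|W_{ij}\|_\times\leq4K^{3/2}\qquad(i,j\neq0).
\end{equation}

Next, for any $W$ there is a separable operator $\Sigma$ of trace $4\|W\|_\times$ such that $zW+\bar zW^\dagger+|z|\Sigma$ is separable for all complex $z$. By averaging and scaling, it suffices to check this for $W=|a\otimes b\rangle\langle a'\otimes b'|$ and $|z|=1$. In that case take
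\begin{equation}
\Sigma=(|a\rangle\langle a|+|a'\rangle\langle a'|)\otimes(|b\rangle\langle b|+|b'\rangle\langle b'|).
\end{equation}
Then $zW+\bar zW^\dagger+\Sigma$ is the average of $|y\rangle\langle y|$ over the four vectors $y=(a+\theta\bar za')\otimes(b+\bar\theta b')$ with $\theta^4=1$. Let $\Sigma_{ij}$ be the operator obtained for $W_{ij}$.

For $\omega\in{\cal B}_{K'}(\phi\otimes\phi)$ and $i,j\neq0$, positivity gives $|\omega_{i0}|\leq1/\sqrt{K'}$ and $|\omega_{ij}|\leq1/K'$. Expanding $\omega$ in the product basis, we see that $({\cal E}\otimes{\cal E})(\omega)+\Sigma$ is separable for
\begin{equation}
\Sigma=\frac1{\sqrt{K'}}\sum_{i\neq0}\Sigma_{i0}+\frac1{K'}\sum_{i,j\neq0}\Sigma_{ij}.
\end{equation}
This operator does not depend on $\omega$. By Eq.\ (\ref{Wij}),
\begin{equation}
\tr\Sigma\leq8D^2\sqrt{K/K'}+16D^4K^{3/2}/K'\leq\gamma.
\end{equation}
Since $({\cal E}\otimes{\cal E})(\omega)$ is invariant, we may take for $\tau_0$ the twirl of $\Sigma/\tr\Sigma$.\proofend

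\section{Uniqueness}

We now prove the main result. Many copies of $\rho$ are first obtained from an encoded qubit. The number of qubits is then doubled repeatedly. Each doubling multiplies the exponent of the required precision by only $3/2$, while the exponent of the probability of atypical strings doubles. After finitely many steps the atypical strings can be discarded.\\

{\it Proof of Proposition 3.} Let $\rho$ be a full-rank state on a system of total dimension $\ell$. Let $\sigma=(1-u)\sigma'+u\id/\ell$ with $\sigma'$ separable and $0<u<1$, and let $R>S(\sigma\|\rho)$. We will show that $E(\rho)\leq cR$. As $S(\sigma\|\rho)$ is continuous in $\sigma$, this implies $E(\rho)\leq c\,\Er(\rho)$, which is all that remains to be proved.

Fix $b\geq R$ with $\rho\geq2^{-b}\id$. Lemma 10 below provides $g>0$ and, for all large $n$, a channel $\Theta$ on a qubit and a vector $\phi=\sqrt{1-\delta}\,|0\rangle+\sqrt\delta\,|1\rangle$ such that
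\begin{equation}\label{theta}
\delta\leq2^{-gn},\qquad\Theta(\phi)=\sigma^{\otimes n},\qquad\Theta(|0\rangle\langle0|)\leq2^{nR}\rho^{\otimes n}.
\end{equation}
Since $\Theta(|1\rangle\langle1|)\leq\id\leq2^{nb}\rho^{\otimes n}$, the operator
\begin{equation}
X=2^{-nR}|0\rangle\langle0|+2^{-nb}|1\rangle\langle1|
\end{equation}
satisfies $\Theta(X)\leq2\rho^{\otimes n}$. Also, $\tr X\leq1$ for large $n$.

Put $a=2\log(\ell/u)$ and $K_0=\lceil4\cdot2^{an}\rceil$. Every $\omega\in{\cal B}_{K_0}(\phi)$ obeys $\|\omega-\phi\|_1\leq2/\sqrt{K_0}\leq(u/\ell)^n$. The operator $\sigma^{\otimes n}-(u/\ell)^n\id$ is separable. By (A), therefore, $\Theta$ maps ${\cal B}_{K_0}(\phi)$ into the separable states.

The parameters are chosen in the following order. First fix $\varepsilon\in(0,1)$. Then fix an integer $k\geq1$ with
\begin{equation}\label{k}
(3/2)^ka<2^k\varepsilon g.
\end{equation}
Then fix $\eta>0$, and take $\gamma$ and $C$ from Proposition 8. Below, $O(1)$ denotes terms that stay bounded as $n\to\infty$ with all these parameters fixed.

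For $j=0,\dots,k$ let
\begin{equation}
m_j=2^j,\qquad D_j=2^{m_j},\qquad\phi_j=\phi^{\otimes m_j},\qquad X_j=X^{\otimes m_j}.
\end{equation}
Define $K_{j+1}=\lceil(24D_j^4/\gamma)^2K_j^{3/2}\rceil$, so that
\begin{equation}\label{Kj}
\log K_j=(3/2)^jan+O(1).
\end{equation}
Let ${\cal E}_j,{\cal N}_j,\Xi_j$ belong to the embedding of $m_j$ qubits with distinguished vector $\phi_j$ and parameter $K_j$. For $j<k$, let $\tau_j$ be the state given by Lemma 9 for this embedding and $K'=K_{j+1}$. Set
\begin{equation}
\Omega_j={\cal E}_j(X_j)+\xi_j\Xi_j,\qquad\xi_j=\frac{2^{-m_jnb}}{3D_j}.
\end{equation}
The operator $\Omega_j$ is positive definite and has trace at most two. The operator ${\cal N}_j(\xi_j\Xi_j)$ has trace $2^{-m_jnb}$, which is the least eigenvalue of $X_j$. Together with $\tau_j\leq\Xi_j\otimes\Xi_j$ this gives
\begin{equation}\label{omega}
{\cal N}_j(\Omega_j)\leq2X_j,\qquad\Omega_j\otimes\Omega_j\geq({\cal E}_j\otimes{\cal E}_j)(X_{j+1})+\xi_j^2\tau_j.
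\end{equation}

By Eq.\ (\ref{thin}), the channel $\Theta\circ{\cal N}_0$ is non-entangling. It maps $\Omega_0$ to an operator bounded by $4\rho^{\otimes n}$. Proposition 7 therefore gives
\begin{equation}\label{start}
nE(\rho)\leq G(\Omega_0)+2c.
\end{equation}

For $0\leq j\leq k-2$, consider $\Lambda=({\cal E}_j\otimes{\cal E}_j)\circ{\cal N}_{j+1}$. By Eq.\ (\ref{thin}) and Lemma 9, it satisfies the hypothesis of Proposition 8 with the noise state $\tau_j$. By Eq.\ (\ref{omega}),
\begin{equation}
\Lambda(\Omega_{j+1})+\xi_j^2\,\tr[\Omega_{j+1}]\,\tau_j\leq2\,\Omega_j\otimes\Omega_j.
\end{equation}
We apply Proposition 8 with $\lambda=-2\log\xi_j=m_{j+1}nb+O(1)$. Using the additivity of $G$ and dividing by $m_{j+1}$, we find
\begin{equation}\label{step}
\frac{G(\Omega_j)}{m_j}\leq\frac{G(\Omega_{j+1})}{m_{j+1}}+c\eta bn+O(1).
\end{equation}

For the last step write $m=m_k$. Let $\tilde\phi$ be the normalized projection of $\phi_k$ onto the span of the strings with at most $\varepsilon m$ ones. The discarded weight is at most $2^m\delta^{\varepsilon m}\leq2^{m-\varepsilon gmn}$. By Eqs.\ (\ref{k}) and (\ref{Kj}) this is at most $1/K_k$ for large $n$, so $\tilde\phi\in{\cal B}_{K_k}(\phi_k)$. By Lemma 9, the constant channel with output $({\cal E}_{k-1}\otimes{\cal E}_{k-1})(\tilde\phi)$ satisfies the hypothesis of Proposition 8 with the noise state $\tau_{k-1}$.

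On the retained strings, the eigenvalues of $X_k$ are at least $2^{-mn(R+\varepsilon b)}$. Hence $\tilde\phi\leq2^{mn(R+\varepsilon b)}X_k$, and Eq.\ (\ref{omega}) implies
\begin{equation}
({\cal E}_{k-1}\otimes{\cal E}_{k-1})(\tilde\phi)+\xi_{k-1}^2\tau_{k-1}\leq2^{mn(R+\varepsilon b)}\,\Omega_{k-1}\otimes\Omega_{k-1}.
\end{equation}
Proposition 8, applied to a maximally mixed input, now gives
\begin{equation}\label{end}
\frac{G(\Omega_{k-1})}{m_{k-1}}\leq cn(R+\varepsilon b)+c\eta bn+O(1).
\end{equation}

Combining Eqs.\ (\ref{start}), (\ref{step}) and (\ref{end}), dividing by $n$ and letting $n\to\infty$, we arrive at
\begin{equation}
E(\rho)\leq c\,(R+\varepsilon b+k\eta b).
\end{equation}
The integer $k$ does not depend on $\eta$. We may therefore let first $\eta\to0$ and then $\varepsilon\to0$, which gives $E(\rho)\leq cR$.\proofend

It remains to construct the qubit channel. The idea of passing to a purification of the first argument also underlies the Uhlmann theorem for relative entropies \cite{MSR}. The random variables in the proof are those of Nussbaum and Szko{\l}a \cite{NS}.\\

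\noindent{\bf Lemma 10.} {\it Let $\rho,\sigma$ be full-rank states in dimension $\ell$, and let $R>S(\sigma\|\rho)$. There is $g>0$ such that, for all large $n$, some qubit channel $\Theta$ and some $\phi=\sqrt{1-\delta}\,|0\rangle+\sqrt\delta\,|1\rangle$ satisfy Eq.\ (\ref{theta}).}\\

{\it Proof.} Choose $R'$ with $S(\sigma\|\rho)<R'<R$. Let $\rho^{\otimes n}=\sum_rr\,\Pi_r$ and $\sigma^{\otimes n}=\sum_ss\,\Pi'_s$ be the spectral decompositions, and define
\begin{equation}
W_0=\sum_{s\leq2^{nR'}r}\sqrt s\,\Pi_r\Pi'_s,\qquad W_1=\sum_{s>2^{nR'}r}\sqrt s\,\Pi_r\Pi'_s.
\end{equation}
These operators are orthogonal in the Hilbert--Schmidt inner product, and their sum is $(\sigma^{\otimes n})^{1/2}$. Put $\delta=\|W_1\|_2^2$.

Let $(r_i,x_i)$ and $(s_j,y_j)$ be the eigenvalues and eigenvectors of $\rho$ and $\sigma$. Consider the bounded random variable that takes the value $\log(s_j/r_i)$ with probability $s_j|\langle x_i|y_j\rangle|^2$. Its mean is $S(\sigma\|\rho)$, and $\delta$ is the probability that the sum of $n$ independent copies exceeds $nR'$. Hoeffding's inequality gives $\delta\leq2^{-gn}$ for some $g>0$.

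Let $\hat W_i=W_i/\|W_i\|_2$. If $W_1=0$, let $\hat W_1$ be any normalized operator orthogonal to $W_0$. The map $\Theta(|i\rangle\langle j|)=\hat W_i\hat W_j^\dagger$ is an isometry followed by a partial trace, and $\Theta(\phi)=\sigma^{\otimes n}$. Finally,
\begin{equation}
(\rho^{\otimes n})^{-1/2}W_0=\sum_r\Pi_r\sum_{s\leq2^{nR'}r}\sqrt{s/r}\;\Pi'_s.
\end{equation}
The outer sum has at most $(n+1)^\ell$ terms, each of operator norm at most $2^{nR'/2}$. Hence
\begin{equation}
\Theta(|0\rangle\langle0|)\leq\frac{(n+1)^{2\ell}\,2^{nR'}}{1-\delta}\,\rho^{\otimes n}\leq2^{nR}\rho^{\otimes n}
\end{equation}
for large $n$.\proofend

\section{Pure states and other distance measures}

We turn to functions defined on all states. Ref.\ \cite{EAP} sought a strongly additive measure that is finite on pure states, and required monotonicity on average under local measurements. Neither can be combined with monotonicity under non-entangling channels, except in trivial ways.\\

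\noindent{\bf Proposition 11.} {\it Let $E$ take values in $[0,\infty]$ and satisfy (i) and (ii) on all states. Assume that it is finite on full-rank states, and let $c$ be the constant of Proposition 3. With the convention $0\cdot\infty=0$, the following hold.
\begin{itemize}
\item[(a)] $E\geq c\,\Er$ on all states, with equality if $E$ is lower semicontinuous.
\item[(b)] Either $E$ vanishes identically, or it is infinite on every entangled pure state.
\item[(c)] If $E$ does not increase on average under local measurements, then $c=0$.
\end{itemize}}

{\it Proof.} (a) Let $\rho_u=(1-u)\rho+u\id/\ell$, where $\ell$ is the dimension. Since $\rho\to\rho_u$, we have $E(\rho)\geq E(\rho_u)=c\,\Er(\rho_u)$. The function $\Er$ is monotone and lower semicontinuous, so $\Er(\rho_u)\to\Er(\rho)$ as $u\to0$. Both claims follow.

(b) The conversions in Eq.\ (\ref{pump}) also hold for $\varepsilon=0$. For $K=4$ they give $2E(\Phi_4)\leq E(\Phi_5)\leq E(\Phi_8)$, that is, $4E(\Phi_2)\leq3E(\Phi_2)$. Thus $E(\Phi_2)$ is zero or infinite. In the first case $E$ vanishes, because every state can be prepared from copies of $\Phi_2$ by teleportation. In the second case let $\psi$ be pure and entangled. For large $n$ we have $h(\psi^{\otimes n})\leq1/2$, so $\psi^{\otimes n}\to\Phi_2$ by Lemma 4. Hence $E(\psi)=\infty$.

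(c) Consider the full-rank state
\begin{equation}
\rho=\tfrac12\,\Phi_{2,\varepsilon}\otimes|0\rangle\langle0|+\tfrac12\,(\id/4)\otimes|1\rangle\langle1|,
\end{equation}
with the flag held by $A$. Comparison with the separable state $(\id/4)\otimes|1\rangle\langle1|$ gives $E(\rho)\leq c$. Measuring the flag yields an average value $c\,\Er(\Phi_{2,\varepsilon})/2$. This is unbounded as $\varepsilon\to0$ unless $c=0$.\proofend

Proposition 3 also reduces additivity questions to a comparison on single copies. A monotone that is finite on full-rank states cannot be additive unless it is proportional to $\Er$ there.\\

\noindent{\bf Example 12.} Let $\alpha\in(0,1)\cup(1,\infty]$. Let $S_\alpha$ be any quantum R\'enyi divergence that obeys data processing and takes the classical value on commuting states. Define
\begin{equation}
E_\alpha(\rho)=\inf_{\sigma\ \text{separable}}S_\alpha(\sigma\|\rho).
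\end{equation}
For the max-relative entropy, this is minus the logarithm of the weight of the best separable approximation \cite{LS}. For $\varepsilon<1-1/K$, twirling shows that $E_\alpha(\Phi_{K,\varepsilon})$ is the classical R\'enyi divergence of $(1/K,1-1/K)$ from $(1-\varepsilon,\varepsilon)$. As $\varepsilon\to0$, the ratio $E_\alpha/\Er$ on these states tends to $K/(K-1)$ if $\alpha>1$. If $\alpha<1$, the ratio is positive and tends to zero. In neither case is it constant, so no $E_\alpha$ is strongly additive.

\section{Summary and Conclusion}

We have shown that the reverse relative entropy of entanglement is, up to a factor, the only strongly additive function on full-rank states that is monotone under non-entangling channels. Its convexity, its continuity on these states and its role in hypothesis testing are thus consequences of two axioms. Its divergence on pure states is forced as well. The finite additive measures known for LOCC must therefore increase under some non-entangling channel.

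The theorem does not classify additive LOCC monotones, and we have not obtained its analogue for states with a positive partial transpose, which were also considered in Ref.\ \cite{EAP}. In that setting the proof of Proposition 8 would need a highly entangled subspace whose orthogonal complement supports no state with a positive partial transpose. Whether such subspaces exist, or whether further additive monotones appear, is left open.

\end{document}
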